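# An elementary proof of Type I error inflation for PC-adjusted tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Dey and Mukherjee found the limiting size and power of a regression test adjusted for finitely many principal components in a generalized spiked model. We give a short proof of their main theorem that uses no complex analysis and quotes no limit theorem of random matrix theory. The main step is a leave-one-out proof of the sharp upper bound on the bulk spectrum. We also show that one assertion of the theorem is false as printed, and correct it.

## 1. The theorem

Let $W$ be an $n\times p$ matrix with $p/n\to\gamma\in(0,\infty)$, and let
$$Y=\delta A+W\beta+\varepsilon,\qquad A=W\theta+\eta,\qquad \varepsilon\sim N(0,I),\quad \eta\sim N(0,\sigma_g^2I).$$
The known noise variance has been scaled to one. A *fixed* coefficient vector is a deterministic sequence of bounded norm. *Random* coefficients are $\beta\sim N(0,\sigma_\beta^2I/p)$ and $\theta\sim N(0,\sigma_\theta^2I/p)$. The $\sigma$'s are positive constants, and $W,\eta,\varepsilon$ and the random coefficients are independent.

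Principal components are computed from the $n\times d$ matrix $X=W$ (the *out* version) or $X=[A,W]$ (the *in* version). Let $Q$ project onto the orthogonal complement of the first $k$ score vectors. The test statistic is $\mathrm{LR}=T^2$, where
$$T=A^\top QY/\|QA\|\qquad(T=0\text{ if }QA=0).$$

**The generalized spiked model.** As in [1], $X=Z\Lambda^{1/2}V^\top$, where $Z$ has i.i.d. sub-Gaussian entries of mean zero and variance one. The covariance $\Sigma=V\Lambda V^\top$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_d>0$ and orthonormal eigenvectors $v_i$. In the in version, $\Sigma$ determines $\theta$.

The empirical law of the $\lambda_i$ converges to a compactly supported law $H\ne\delta_0$. Write $m_r$ for its moments and $\ell=\max\operatorname{supp}H$. There are $s$ fixed spikes $\lambda_1>\dots>\lambda_s>\ell$, and $\lambda_{s+1}\to\ell$. Hence $\lambda_i\to\ell$ for every fixed $i>s$. For $a>\ell$ and large $n$, put
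$$\psi(a)=a+\gamma\int\frac{a\lambda}{a-\lambda}\,dH(\lambda),\qquad \psi_n(a)=a+\frac1n\sum_{i>s}\frac{a\lambda_i}{a-\lambda_i}.$$
Both functions are strictly convex with derivative less than one, and $\psi_n\to\psi$ locally uniformly with all derivatives. Write
$$\{a>\ell:\psi'(a)>0\}=(a_*,\infty),\qquad x_*=\psi(a_*+),\qquad \kappa=\psi'(a_*+).$$
All spikes are assumed to exceed $a_*$.

Fix $k\ge s$. If $k>s$, we assume $\kappa=0$. This follows from the assumption, stated before Definition 2.4 of [1], that there is a phase transition point above $\ell$, that is, a zero of $\psi'$. Section 7 treats $\kappa>0$.

Define the deterministic matrices
$$\Phi_1=\Sigma-\sum_{j\le s}\lambda_j\psi_n'(\lambda_j)v_jv_j^\top,\qquad
\Phi_2=\Sigma^2+\gamma m_1\Sigma-\sum_{j\le s}\lambda_j\psi_n(\lambda_j)\psi_n'(\lambda_j)v_jv_j^\top .$$

**Theorem** ([1, Theorem 3.1], corrected and made explicit).

**(i) Fixed effects.** Let $\delta=0$ and $t,M>0$. In the out version,
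$$\sup_{\|\beta\|,\|\theta\|\le M}\mathbb P(\mathrm{LR}>t)\to1.$$
In the in version, let $\rho_n$ be the norm of the last $p$ coordinates of $\Phi_1e_1$. If $\liminf\rho_n>0$, then
$$\sup_{\|\beta\|\le M}\mathbb P(\mathrm{LR}>t)\to1.$$
When $k=s$, this convergence holds if and only if $\sqrt n\,\rho_n\to\infty$.

**(ii) Random effects.** Let $\delta=h/\sqrt n$. For the vector $u$ in the table, assume that $c_r=\lim u^\top\Phi_ru$ exists for $r=1,2$, as in the footnote to the theorem in [1]. Then $D>0$ and
$$T\Rightarrow N\big(h\sqrt D,\ 1+\nu/D\big).$$

| Case | $u$ | $D$ | $\nu$ |
|---|---|---|---|
| (a) out; $\beta$ random, $\theta$ fixed | $\theta$ | $c_1+\sigma_g^2$ | $\sigma_\beta^2(c_2/\gamma+\sigma_g^2m_1)$ |
| (b) in; $\beta$ random | $e_1$ | $c_1$ | $\sigma_\beta^2(c_2-c_1^2)/\gamma$ |
| (c) out; $\beta$ fixed, $\theta$ random | $\beta$ | $\sigma_\theta^2m_1+\sigma_g^2$ | $\sigma_g^2c_1+\sigma_\theta^2c_2/\gamma$ |
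| (d) out; both random | none | $\sigma_\theta^2m_1+\sigma_g^2$ | $\sigma_\beta^2\big(\sigma_\theta^2(m_2/\gamma+m_1^2)+\sigma_g^2m_1\big)$ |

In particular, the power converges for every $h$ and every cutoff. We have $\nu>0$ in (a), (b) and (d). In (c), $\nu>0$ exactly when $\beta^\top\Sigma\beta\not\to0$. Whenever $\nu>0$, the nominal level-$\alpha$ $\chi_1^2$ test has limiting size strictly between $\alpha$ and $1$.

In [1], the in version of (i) has no condition on $\rho_n$. Section 7 gives a counterexample to that statement. Our sufficient condition is the one used in [1, Theorem 3.2(iii)(a)].

## 2. Previous proofs and what is new

The proof in [1] is the only proof of the theorem I know. It imports Mestre's limit for bilinear forms of the complex resolvent [2] and the outlier theorem of Bai and Yao [3]. The latter rests on the no-outlier and exact separation theorems of Bai and Silverstein [4]. The proof then evaluates contour integrals with poles of order up to four. Its spectral lemma removes exactly $s$ components, so $k>s$ needs a further argument.

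The residue calculation could be replaced by the eigenvector limits of Dey and Lee [5], which extend those of Paul [6], or by the related results of Green and Romanov [7]. Non-outlier eigenvectors can be studied with local laws, as in [8]. These routes move the work into the cited theorems.

Here all the spectral limits are proved directly, in three steps.

1. **The edge** (Lemma 2). We evaluate two trace identities at one random point to the right of the spectrum. This point moves left when a column is deleted, which supplies the needed independence.
2. **The resolvent** (Lemma 3). The same two identities, at a deterministic point, give the only two resolvent limits we need.
3. **The components** (Lemmas 4 and 5). One approximate eigenvector equation handles the spikes and, with a short walk count, the additional $k-s$ components.

The limits in these steps are known in essence. What is new is the proof, especially step 1, together with the correction and sharp criterion in (i).

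Real resolvent barriers are due to Batson, Spielman and Srivastava [9]. They were applied to random covariance matrices by Srivastava and Vershynin [10]. Chafaï and Tikhomirov [11] obtained the sharp edge for identity covariance by moving a barrier after each added vector, and asked about general covariance. Our argument allows general $H$ and needs no iteration. The leave-one-out identities are classical [12], and the form of the approximate eigenvectors is familiar from [6, 13].

## 3. Preliminaries

We use elementary linear algebra, including eigenvalue interlacing, and three standard inequalities.

* **(F1)** If $z$ is a row or column of $Z$ and $M$ is deterministic, then $\mathbb E|z^\top Mz-\operatorname{tr}M|^4\le C\|M\|_F^4$. This follows by integrating the Hanson–Wright inequality [14, Theorem 6.2.1].
* **(F2)** $\mathbb P\big(\|Z\|>C(\sqrt n+\sqrt d+t)\big)\le2e^{-t^2}$ for $t>0$, by the usual net argument [14, Theorem 4.4.5].
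* **(F3)** For a function $F$ of independent variables, $\operatorname{Var}F\le\sum_i\mathbb E(F-F^{(i)})_+^2$, where $F^{(i)}$ has its $i$th argument resampled (Efron–Stein [15, Theorem 3.1]).

The symbol $\approx$ means equality up to $O_P(n^{-1/2})$, in Euclidean norm for vectors. "With high probability" means with probability tending to one. Throughout, $u,u'$ are arbitrary bounded deterministic sequences, and $u_i=\langle u,v_i\rangle$. An estimate proved for every sequence of vectors, or of indices, holds uniformly over them.

Let $z_i$ be the columns of $Z$, and put
$$y_i=\sqrt{\lambda_i/n}\,z_i,\qquad K=\frac{XX^\top}n=\sum_iy_iy_i^\top,\qquad S=\frac{X^\top X}n,\qquad R=\frac{X^\top QX}n.$$
Then $Xu/\sqrt n=\sum_iu_iy_i$. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $K$, with orthonormal eigenvectors $\hat u_j$, and set $\tau_j=X^\top\hat u_j/\sqrt n$. The singular value decomposition gives
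$$R=S-\sum_{j\le k}\tau_j\tau_j^\top,\qquad R^2=S^2-\sum_{j\le k}\mu_j\tau_j\tau_j^\top. \tag{1}$$
The test depends on quadratic forms in $R$ and $R^2$. The terms $S$ and $S^2$ need no spectral theory.

**Lemma 1.** $u'^\top Su\approx u'^\top\Sigma u$, and $u^\top S^2u=u^\top(\Sigma^2+\gamma m_1\Sigma)u+o_P(1)$.

*Proof.* Let $X_l$ be the rows of $X$. Then $(S-\Sigma)u$ is the average of the i.i.d. centered vectors $\zeta_l=\langle X_l,u\rangle X_l-\Sigma u$. Their covariance $\Gamma$ has bounded norm, because the one-dimensional marginals of $X_l$ have bounded fourth moments. This proves the first claim.

In $\|(S-\Sigma)u\|^2=n^{-2}\sum_{l,l'}\langle\zeta_l,\zeta_{l'}\rangle$, the off-diagonal part has second moment at most $2n^{-2}\operatorname{tr}\Gamma^2=O(1/n)$. Since $\|X_l\|^2/n\to\gamma m_1$ in $L^2$, the diagonal part is $\gamma m_1u^\top Su+o_P(1)$. Now expand $\|\Sigma u+(S-\Sigma)u\|^2$ and use the first claim. ∎

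## 4. The bulk

Let $J\supseteq\{1,\dots,s\}$ be a deterministic index set of bounded size. In this section $i$ ranges over its complement. Put $B=\sum_iy_iy_i^\top$ and $B_i=B-y_iy_i^\top$. For real $x>\|B\|$, define
$$G=(x-B)^{-1},\qquad g=\tfrac1n\operatorname{tr}G,\qquad f=\tfrac1n\operatorname{tr}G^2,$$
$$G_i=(x-B_i)^{-1},\qquad q_i=\tfrac1nz_i^\top G_iz_i,\qquad r_i=\tfrac1nz_i^\top G_i^2z_i.$$
From $(x-B)G_iy_i=(1-\lambda_iq_i)y_i$ we get
$$G_iy_i=(1-\lambda_iq_i)Gy_i,\qquad (1-\lambda_iq_i)(1+y_i^\top Gy_i)=1. \tag{2}$$
Taking traces in $xG=I+BG$ and $xG^2=G+GBG$ therefore gives
$$xg=1+\frac1n\sum_i\frac{\lambda_iq_i}{1-\lambda_iq_i},\qquad
xf=g+\frac1n\sum_i\frac{\lambda_ir_i}{(1-\lambda_iq_i)^2}. \tag{3}$$
We compare these with the deterministic identities
$$\frac{\psi_n(b)}b=1+\frac1n\sum_{j>s}\frac{\lambda_j/b}{1-\lambda_j/b},\qquad
\psi_n(b)-b\psi_n'(b)=\frac1n\sum_{j>s}\frac{\lambda_j}{(1-\lambda_j/b)^2}. \tag{4}$$

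**Lemma 2.** $\|B\|\le x_*+o_P(1)$.

*Proof.* Fix $a>b>a_*$ and let $L=n^{1/4}$. For an $n\times n$ matrix $M\succeq0$, let $\omega(M)$ be the least $x>\|M\|$ such that
$$\tfrac1n\operatorname{tr}(x-M)^{-1}\le1/a\qquad\text{and}\qquad\tfrac1n\operatorname{tr}(x-M)^{-2}\le L.$$
At that point at least one inequality is an equality. By monotonicity of eigenvalues, $\omega(B_i)\le\omega(B)$.

Take $x=\omega(B)$ and put $F_i=(\omega(B_i)-B_i)^{-1}$. The matrices $G_i$ and $F_i$ are diagonal in the same basis, so
$$G_i\preceq F_i,\qquad G_i^2\preceq F_i^2.$$
Moreover, $F_i$ is independent of $z_i$, with $\operatorname{tr}F_i\le n/a$ and $\operatorname{tr}F_i^2\le nL$. By (F1) and a union bound, with probability $1-O(L^2/n)$,
$$q_i\le z_i^\top F_iz_i/n\le1/b\quad\text{for all }i.$$

Work on this event. If $g=1/a$, the first identities in (3) and (4) give $x\le(a/b)\psi_n(b)$. Otherwise $f=L$, and the second identity in (3) gives
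$$x\le U:=\frac1{aL}+\frac1n\sum_i\frac{\lambda_i}{(1-\lambda_i/b)^2}\,\frac{z_i^\top F_i^2z_i}{nL}.$$
Since $\psi'(b)>0$, for large $n$ the unconditional mean satisfies
$$\mathbb EU\le\frac1{aL}+\psi_n(b)-b\psi_n'(b)\le\psi_n(b).$$
Markov's inequality now yields
$$\mathbb P\big(\|B\|\le(a/b)\psi_n(b)\big)\ge1-b/a-o(1). \tag{5}$$

A standard variance bound upgrades this to high probability. The variable $\|B\|^{1/2}$ is the norm of the matrix with columns $y_i$. Let $\phi,\chi$ be its top left and right unit singular vectors. Replacing $Z_{li}$ by an independent copy $Z'_{li}$ lowers the norm by at most $\sqrt{\lambda_1/n}\,|\phi_l\chi_i|\,|Z_{li}-Z'_{li}|$. By (F3),
$$\operatorname{Var}\|B\|^{1/2}\le\frac{\lambda_1}n\,\mathbb E\max_{l,i}(Z_{li}-Z'_{li})^2=O\Big(\frac{\log n}n\Big).$$
Together with (5), this forces $\|B\|\le(a/b)\psi(b)+o_P(1)$. Let $a,b\downarrow a_*$. ∎

**Lemma 3.** Fix $a>a_*$ and take $x=\psi_n(a)$. Then $\|G\|$ is bounded with high probability, and
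$$g\approx\frac1a,\qquad f\approx\frac1{a^2\psi_n'(a)}.$$

*Proof.* By Lemma 2, the event $\Omega=\{\|B\|\le x-c\}$ has high probability for some constant $c>0$. On $\Omega$, interlacing gives $|\operatorname{tr}G^m-\operatorname{tr}G_i^m|\le c^{-m}$. Also $\Omega\subseteq\{\|B_i\|\le x-c\}$. Applying (F1) conditionally on $B_i$ thus shows that $\epsilon_i=|q_i-g|+|r_i-f|$ satisfies $\mathbb E[\epsilon_i^4;\Omega]\le Cn^{-2}$. Hence
$$\max_i\epsilon_i=o_P(1),\qquad \frac1n\sum_i\epsilon_i\approx0.$$

On $\Omega$, (2) gives $1-\lambda_iq_i\ge c/x$. Put $b=1/g\le x$. With high probability, $1-\lambda_i/b\ge c/(2x)$ for all $i$, so $b$ lies in a fixed compact subset of $(\ell,\infty)$. We may therefore replace $q_i,r_i$ by $g,f$ in (3). By (4),
$$x\approx\psi_n(b),\qquad xf\approx1/b+f\big(\psi_n(b)-b\psi_n'(b)\big).$$
It follows that $b^2f\psi_n'(b)\approx1$. Since $b^2f$ is positive and bounded, $\psi_n'(b)$ is bounded below by a positive constant with high probability. The same holds at $a$, and by convexity between $a$ and $b$. So $\psi_n(b)\approx\psi_n(a)$ implies $b\approx a$, and both claims follow. ∎

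## 5. The principal components

Keep $x=\psi_n(a)$, and for $i\in J$ put $w_i=Gy_i$. The columns indexed by $J$ are independent of one another and of the remaining columns. Conditional second moments and Lemma 3 give, for $i,l\in J$,
$$y_l^\top w_i\approx\mathbf 1_{i=l}\frac{\lambda_i}a,\qquad
w_l^\top w_i\approx\mathbf 1_{i=l}\frac{\lambda_i}{a^2\psi_n'(a)},\qquad
w_i^\top\frac{Xu}{\sqrt n}\approx\frac{\lambda_i}au_i. \tag{6}$$
For the last estimate, note that $G\sum_{l\notin J}u_ly_l$ has norm $O_P(1)$ and is independent of $y_i$. Since $K=B+\sum_{l\in J}y_ly_l^\top$, we obtain
$$(x-K)w_i\approx(1-\lambda_i/a)\,y_i. \tag{7}$$
Finally, interlacing and Lemma 2 with $J=\{1,\dots,s\}$ give
$$\mu_{s+1}\le x_*+o_P(1). \tag{8}$$

**Lemma 4.** For $j\le s$ and a suitable sign of $\hat u_j$,
$$\mu_j\approx\psi_n(\lambda_j),\qquad \langle\tau_j,u\rangle\approx\sqrt{\lambda_j\psi_n'(\lambda_j)}\;u_j.$$

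*Proof.* Take $J=\{1,\dots,s\}$ and $a=\lambda_j$. The right side of (7) vanishes, so $K$ has an eigenvalue within $O_P(n^{-1/2})$ of $\psi_n(\lambda_j)$. These $s$ locations have distinct limits above $x_*$. By (8), the eigenvalue is $\mu_j$, and it is separated from all the others by a constant, with high probability. Then (7) implies $\hat u_j\approx w_j/\|w_j\|$. Apply (6). ∎

The next lemma is needed only if $k>s$.

**Lemma 5.** For $s<j\le k$ we have $\mu_j\to x_*$ in probability. Moreover,
$$\mathbb E\sum_{s<j\le k}\langle\tau_j,u\rangle^2\le\kappa\,u^\top\Sigma u+o(1).$$

*Proof. Location.* Take $J=\{1,\dots,s+k\}$. By (6) and (7), the span of $w_{s+1},\dots,w_{s+k}$ has dimension $k$ with high probability, and the Rayleigh quotient of $x-K$ on it is uniformly $(a-\ell)\psi'(a)+o_P(1)$. The min–max principle gives
$$\mu_k\ge\psi(a)-(a-\ell)\psi'(a)-o_P(1).$$
As $a\downarrow a_*$ the product tends to zero, because either $a_*=\ell$ or $\psi'(a_*)=0$. With (8), this proves the first claim.

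*One column.* Fix $a>a_*$ so close to $a_*$ that $|a-\lambda_i|\ge a-a_*-o(1)$ uniformly in $i$. Put $\epsilon=(a-a_*)\psi'(a)$. Strict convexity gives $0<\psi(a)-x_*<\epsilon$. Choose a continuous $\varphi:\mathbb R\to[0,1]$ that equals one near $x_*$ and vanishes outside $[\psi(a)-\epsilon,\psi(a)+\epsilon]$. Then $\|\varphi(K)(x-K)\|\le\epsilon+o(1)$.

For any index $i=i(n)$, take $J=\{1,\dots,s\}\cup\{i\}$ and multiply (7) by $\varphi(K)$. By (6),
$$\|\varphi(K)y_i\|^2\le\frac{\epsilon^2\lambda_i}{(a-\lambda_i)^2\psi'(a)}+o_P(1)\le\lambda_i\psi'(a)+o_P(1).$$
Since $\mathbb E\|y_i\|^4$ is bounded, it follows that
$$\mathbb E\|\varphi(K)y_i\|^2\le\lambda_i\psi'(a)+o(1)\quad\text{uniformly in }i. \tag{9}$$

*Cross terms.* Put $\Delta(F)=\sum_{i\ne l}u_iu_l\,y_i^\top F(K)y_l$. We claim that $\mathbb E\Delta(\varphi^2)\to0$.

For $i\ne l$, expand $\mathbb E\,y_i^\top K^{m-1}y_l$ over walks of length $2m$ from column $i$ to column $l$ in the bipartite graph of rows and columns. A walk contributes $O(n^{-m})$, and contributes zero if it uses some edge exactly once. Each endpoint meets an edge used an odd number of times. These two edges are distinct, because both endpoints are columns.

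A contributing walk therefore uses every edge at least twice and two edges at least three times. So it has at most $m-1$ distinct edges, and at most $m-2$ vertices besides $i,l$. The expectation is thus $O(n^{-2})$. As $(\sum_i|u_i|)^2=O(n)$, we get $\mathbb E\Delta(F)\to0$ for every polynomial $F$.

Writing $\Delta(F)$ as the full sum minus its diagonal shows that $|\Delta(F)|\le2\|u\|^2\|K\|\,\|F(K)\|$. By (F2), there is a constant $C$ with $\mathbb E[\|K\|^m;\|K\|>C]\to0$ for all $m$. Uniform polynomial approximation of $\varphi^2$ on $[0,C]$ proves the claim.

*Conclusion.* The claim and (9) give
$$\mathbb E\|\varphi(K)Xu/\sqrt n\|^2\le\psi'(a)\,u^\top\Sigma u+o(1).$$
With high probability $\varphi(\mu_j)=1$ for all $s<j\le k$, and then this squared norm dominates $\sum_{s<j\le k}\langle\tau_j,u\rangle^2$. The complementary event contributes $o(1)$, since $\mathbb E\|K\|^2$ is bounded. Let $a\downarrow a_*$. ∎

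Inserting Lemmas 1, 4 and 5 into (1), we conclude that
$$u'^\top Ru=u'^\top\Phi_1u+o_P(1),\qquad u^\top R^2u=u^\top\Phi_2u+o_P(1). \tag{10}$$
When $k=s$, the first error is $O_P(n^{-1/2})$. Also, since $0<\psi'(\lambda_j)<1$, there is $c>0$ such that for large $n$
$$c\,\Sigma\preceq\Phi_1\preceq\Sigma. \tag{11}$$

## 6. Proof of the theorem

Put $D_n=\|QA\|^2/n$ and $b_n=W^\top QA/n$. For $\delta=h/\sqrt n$, on $\{D_n>0\}$,
$$T=h\sqrt{D_n}+\frac{\sqrt n\,b_n^\top\beta}{\sqrt{D_n}}+\xi, \tag{12}$$
where $\xi\sim N(0,1)$ is independent of $(A,W,\beta)$.

In the **in** version, $Re_1=(D_n,b_n)$. Thus
$$D_n=R_{11},\qquad\|b_n\|^2=(R^2)_{11}-R_{11}^2. \tag{13}$$
In the **out** version, $b_n=R\theta+W^\top Q\eta/n$. We have $\|R\|=O_P(1)$, and $\operatorname{tr}R/n=\operatorname{tr}S/n+o_P(1)=\gamma m_1+o_P(1)$. Chebyshev's inequality in $\eta$ gives
$$D_n=\theta^\top R\theta+\sigma_g^2+o_P(1),\qquad
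\|b_n\|^2=\theta^\top R^2\theta+\sigma_g^2\gamma m_1+o_P(1). \tag{14}$$
In both versions, $D_n$ lies between positive constants with high probability. For the in version, use (10), (11) and $\Sigma_{11}\ge\sigma_g^2$.

If $\theta$ is random, independence gives $\langle\tau_j,\theta\rangle\approx0$. So (1) and Lemma 1, applied conditionally on $\theta$, give in probability
$$\theta^\top R\theta\to\sigma_\theta^2m_1,\qquad\theta^\top R^2\theta\to\sigma_\theta^2(m_2+\gamma m_1^2). \tag{15}$$

**Part (i), out.** Draw $\beta=\theta$ uniformly from the sphere of radius $M$, by normalizing a Gaussian vector. By (15),
$$b_n^\top\beta=\theta^\top R\theta+o_P(1)=M^2m_1+o_P(1).$$
Hence $|T|\to\infty$ in probability. The supremum of the rejection probability is at least its average over this draw, so it tends to one.

**Part (i), in.** By (10), $b_n^\top\beta=(0,\beta)^\top\Phi_1e_1+o_P(1)$. The maximum of the deterministic term over $\|\beta\|\le M$ is $M\rho_n$. If $\liminf\rho_n>0$, then $|T|\to\infty$ in probability at the maximizer.

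When $k=s$ the error is $O_P(n^{-1/2})$, so $\sqrt n\rho_n\to\infty$ suffices. Conversely, suppose that $\sqrt n\rho_n$ is bounded along a subsequence. Along it, the middle term of (12) is tight for every sequence with $\|\beta\|\le M$. Since $\xi$ is independent of that term, $\mathbb P(T^2\le t)$ stays bounded away from zero. Apply this to a sequence that nearly attains the supremum.

**Part (ii), the limit.** If $\beta$ is random, then given $(A,W)$ the variable $\sqrt n\,b_n^\top\beta$ is centered Gaussian with variance $\sigma_\beta^2(n/p)\|b_n\|^2$. In case (c), given $W$, it is centered Gaussian with variance
$$\sigma_\theta^2(n/p)\,\beta^\top R^2\beta+\sigma_g^2\,\beta^\top R\beta.$$
By (10) and (13)–(15), in each case the conditional variance tends to $\nu$ and $D_n$ tends to $D$, in probability. Slutsky's theorem applied to (12) gives the stated limit.

**Part (ii), inflation.** As $c_2\ge0$ and $m_1>0$, we have $\nu>0$ in (a) and (d). In (c), the bound $R^2\preceq\|S\|R$ shows that $\nu>0$ exactly when $c_1>0$. By (11), this means $\beta^\top\Sigma\beta\not\to0$.

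For (b), let $\Pi$ project onto the first $k$ right singular vectors of $X$. From $\Pi R=0$ and $Re_1=(D_n,b_n)$ we get $\|\Pi e_1\|\le\|b_n\|/D_n$. Since $S=R+S\Pi$,
$$\Big(1+\frac{\|S\|}{D_n}\Big)^2\|b_n\|^2\ \ge\ \|Se_1-D_ne_1\|^2\ \ge\ (S^2)_{11}-S_{11}^2\ \ge\ \gamma m_1\Sigma_{11}-o_P(1),$$
where the last step is Lemma 1. So $\|b_n\|$ is bounded away from zero with high probability, and $\nu>0$.

Finally, when $h=0$ we have $\mathrm{LR}\Rightarrow(1+\nu/D)\chi_1^2$, which gives the claim about the size. ∎

## 7. The role of the hypotheses

This section is not needed for the proof.

**The in version of (i) needs a condition.** Take Gaussian entries, $n=2p$, $k=s=1$ and $\Sigma=I+vv^\top$ with $v=(e_1+e_2)/\sqrt2$. The spike $2$ exceeds $a_*=1+\sqrt{1/2}$. The regression of $A$ on $W$ has $\|\theta\|=1/3$ and $\sigma_g^2=4/3$. So all the assumptions of [1] hold, including nonvanishing confounding.

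However, $\psi_n'(2)=1/2$, so $\Phi_1=I$ and $\rho_n=0$. By the criterion in (i), the supremum of the rejection probability does not tend to one.

**The case $H=\delta_0$ must be excluded.** In that case $\|R\|\le\lambda_{s+1}\|Z\|^2/n\to0$. Then (12) and (14) show that case (a) has no inflation.

**If $k>s$ and $\kappa>0$, the power need not converge.** The regime $\kappa>0$ occurs, for example, when $H$ has density $3(2-\lambda)^2$ on $[1,2]$ and $\gamma<1/7$. Such edges are studied in [16].

Take the out version with $k=s+1$, and insert eigenvalues $\ell+2\epsilon$ and $\ell+\epsilon$ between the spikes and the bulk. For fixed small $\epsilon$ they are spikes, so Lemma 4 applies to them. Letting $\epsilon=\epsilon_n\to0$ slowly enough gives a model with $s$ spikes in which
$$v_{s+1}^\top Rv_{s+1}\to\ell(1-\kappa),\qquad v_{s+2}^\top Rv_{s+2}\to\ell.$$
The corresponding forms in $R^2$ also converge. Let $\theta$ alternate between these two vectors. Then $\theta^\top F(\Sigma)\theta$ converges for every continuous $F$, and $c_1,c_2$ exist. Yet for $h\ne0$, $T$ has two Gaussian subsequential limits with different absolute means, so the law of $\mathrm{LR}$ does not converge.

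**Inflation persists when $\kappa>0$.** The out version of (i) and case (d) did not use $\kappa=0$. In the other cases of (ii), the argument of Section 6 still gives $\liminf(\text{size})>\alpha$, provided that
$$u^\top Ru\ge c\,u^\top\Sigma u-o_P(1)\quad\text{for some }c>0. \tag{16}$$
To prove (16), note that $\mu_j\to x_*$ for $s<j\le k$, so these components cancel in $x_*R-R^2$. Hence
$$x_*\,u^\top Ru\ge u^\top(x_*\Phi_1-\Phi_2)u-o_P(1).$$
Consider the eigenvalue of $x_*\Phi_1-\Phi_2$ at $v_i$, divided by $\lambda_i$, and use $\psi(a)=a+\gamma m_1+\gamma\int\lambda^2(a-\lambda)^{-1}dH$. For $i>s$ this ratio is at least $x_*-\ell-\gamma m_1-o(1)$, and $x_*>\ell+\gamma m_1$. For $i\le s$ it tends to
$$\gamma\int\frac{\lambda^2}{(\lambda_i-\lambda)^2}\Big[(\lambda_i-\lambda)-\big(\psi(\lambda_i)-x_*\big)\Big]dH(\lambda).$$
This is positive, because $\psi'<1$ gives $\psi(\lambda_i)-x_*<\lambda_i-a_*\le\lambda_i-\lambda$. This proves (16).
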